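\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\geo}{\mathsf g}
\newcommand{\horo}{\mathsf h}
\newcommand{\tS}{\widetilde S}
\newcommand{\tM}{\widetilde M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

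\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Horocycle flows on covers of polynomial growth]{Horocycle flows on covers of polynomial growth\\ of surfaces of negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the unit speed horocycle flow on Galois covers of compact negatively curved surfaces. When the cover has polynomial growth of degree $D$, we express the ergodic integrals of H\"older functions through a heat kernel on a nilpotent Lie group. The error is $O(T/(\log T)^{(D+1)/2})$; it is uniform in the initial point, and optimal. This extends a theorem of Castorrini and Ravotti from abelian to virtually nilpotent covers, and removes a factor $\log\log T$ from their bound. For abelian covers we also prove a complete asymptotic expansion, with relative error terms, whenever the geodesic drift stays in the interior of the rotation set, and we determine all generic points. The last result extends a theorem of Sarig and Schapira to variable curvature.
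\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a conservative ergodic flow preserves an infinite measure $\mu$, no normalization makes its ergodic integrals converge almost everywhere to space averages \cite{Aar}. The natural substitute is a formula
\[
\int_0^T f\circ\varphi_s(x)\,ds=a(T)\,\Phi_T(x)\,\mu(f)+\text{error},
\]
where the dependence on the initial point is carried by a factor $\Phi_T$ which does not involve $f$. For horocycle flows on $\Z^d$-covers of compact hyperbolic surfaces, such a formula is due to Ledrappier and Sarig \cite{LS}. Castorrini and Ravotti \cite[Theorem A]{CR} proved it for the unit speed flow in variable negative curvature. For $C^2$ observables they obtain $a(T)\asymp T/(\log T)^{d/2}$, a Gaussian factor $\Phi_T$, and the error $O(T\log\log T/(\log T)^{(d+1)/2})$.

Their theorem raises three questions. What is the true size of the error? Does the deck group have to be abelian? What happens at the points where $\Phi_T$ is so small that the error hides the main term? In connection with the last question, they predict that the description of generic points given in constant curvature by Sarig and Schapira \cite{SS} persists in variable curvature.

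Theorem \ref{thm:A} answers the first two questions. It applies to every Galois cover of polynomial growth, with a sub-Riemannian heat kernel in place of the Gaussian, and its error term cannot be improved. To our knowledge, an asymptotic formula of this kind for nilpotent covers is new even in constant curvature. Theorems \ref{thm:B} and \ref{thm:C} address the third question for abelian covers, and confirm the prediction.

The method of \cite{CR} is to diagonalize the deck group by characters and to follow a leading eigenvalue. This is not possible for a nilpotent group, and we work in the group algebra instead. As in \cite{Lal2,BL2,LS}, a Markov section gives a renewal equation. Three difficulties then arise.

The first is the neutral direction of the geodesic flow. It is handled by Dolgopyat's cancellation mechanism \cite{Dol}, which is insensitive to locally constant unitary twists, as was observed in \cite{OW}. We include a short $L^2$ proof of the version we need.

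The second concerns low frequencies. In the spirit of the regeneration construction for Gibbs states \cite{Lal1}, we split off a rank-one piece of the transfer operator. This reduces its resolvent to that of a random walk on the deck group, up to perturbations which do not commute with the walk. We control them by H\"older's inequality in the group von Neumann algebra, and we identify the limiting diffusion using the reversibility of the geodesic flow.

The third is a local limit theorem with sharp error for this walk. For finitely supported walks such estimates are due to Alexopoulos \cite{Alex}; see also \cite{HS} for gradient bounds and \cite{BB} for general local limit theorems on nilpotent groups. Our walk has infinite support, so we give a proof.

Among related works, Katsuda \cite{Kat1,Kat2} studies heat kernels and closed geodesics on nilpotent covers, and points to horocycle flows and to variable curvature as open directions. Extensions of Gibbs--Markov maps by infinite dihedral groups are treated in \cite{GT}. Complete expansions of correlations on abelian covers are proved in \cite{DNP,CLM}. For translation flows, analogues of the leading term in Theorem \ref{thm:B}, and of Theorem \ref{thm:C}, appear in \cite{ACRT,DS}.

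\subsection{Organization of the paper}
Section \ref{sec:results} states the results. Section \ref{sec:renorm} cuts horocycles into plaques and derives the renewal equation. In Section \ref{sec:twisted} we prove the Dolgopyat estimate and treat twists by characters. Section \ref{sec:spectral} contains the non-commutative analysis, and Section \ref{sec:proofs} the proofs of the three theorems. The local limit theorem for the random walk is in Appendix \ref{app}.

\section{Setting and results}\label{sec:results}

\subsection{Geodesic and horocycle flows}
Let $S$ be a closed, connected, oriented surface with a smooth metric of negative curvature, and let $M=T^1S$. We write $\geo_t$ for the geodesic flow, $h$ for its topological entropy, and $m$ for its measure of maximal entropy. The unit speed stable horocycle flow $\horo_s$ is minimal and has a unique invariant probability measure $\mu$ \cite{Mar}. The same symbols denote the lifts of the flows, and of $\mu$, to covers.

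\subsection{Covers of polynomial growth}\label{sec:covers}
Let $\tS\to S$ be a connected Galois cover with deck group $\Gamma$, and put $\tM=T^1\tS$. We assume that the balls of radius $n$ in $\Gamma$ have $\asymp n^D$ elements, where $D\ge1$. By Gromov's theorem \cite{Gro}, $\Gamma$ has a torsion-free nilpotent subgroup of finite index. Replacing $S$ by a finite cover changes neither $\tM$ nor the flows on it, so \emph{we assume that $\Gamma$ is torsion-free and nilpotent}. It is then a cocompact lattice in a simply connected nilpotent Lie group $G$, with Lie algebra $\fn$. We normalize the Haar measure so that $\Gamma$ has covolume one.

Fix a basis $X_1,\dots,X_d$ of a complement of $[\fn,\fn]$, viewed as left-invariant vector fields. For $g\in G$, let $\bar g\in\R^d$ be the coordinates of $\log g$ modulo $[\fn,\fn]$. Let $|g|$ be the Carnot--Carath\'eodory distance from the identity to $g$; on $\Gamma$ it is comparable to the word length.

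Since $G$ is contractible, there is a smooth map $\Theta\colon\tS\to G$ with $\Theta(\gamma z)=\gamma\Theta(z)$ for $\gamma\in\Gamma$. We regard it as a function on $\tM$ and define the \emph{winding cocycle}
\[
F(x,t)=\Theta(x)^{-1}\Theta(\geo_tx)\in G,
\]
which descends to $M$. The components of $\bar F$ are integrals along geodesics of closed $1$-forms with independent cohomology classes. Hence the matrix
\[
\Sigma_{ij}=\lim_{t\to\infty}\frac1t\int_M\bar F_i(x,t)\bar F_j(x,t)\,dm(x)
\]
exists and is positive definite \cite{KS,CR}. Let $p_t$ be the heat kernel on $G$ of $L=\frac12\sum\Sigma_{ij}X_iX_j$. It satisfies $p_t(g^{-1})=p_t(g)$. By \cite[Chapter IV]{VSC}, for $t\ge1$ and every monomial $X^I=X_{i_1}\cdots X_{i_{|I|}}$,
\begin{equation}\label{eq:gauss}
|X^Ip_t(g)|\le C_I\,t^{-(D+|I|)/2}e^{-|g|^2/Ct},\qquad p_t(g)\ge C^{-1}t^{-D/2}e^{-C|g|^2/t}.
\end{equation}

\subsection{The results}
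Fix $0<\alpha<1$.

\begin{bigthm}\label{thm:A}
For every $f\in C^\alpha_c(\tM)$ there is a constant $C(f)$, depending only on the support and the H\"older norm of $f$, with the following property. For all $x\in\tM$ and $T\ge2$, setting $t=h^{-1}\log T$, we have
\[
\left|\int_0^Tf\circ\horo_s(x)\,ds-T\,p_t\big(\Theta(\geo_tx)\big)\,\mu(f)\right|\le C(f)\,\frac{T}{(\log T)^{(D+1)/2}}.
\]
The error term is optimal: there is $f\in C_c^\infty(\tM)$ with $\mu(f)=0$ and
\[
\limsup_{T\to\infty}\ \frac{(\log T)^{(D+1)/2}}{T}\sup_{x\in\supp f}\left|\int_0^Tf\circ\horo_s(x)\,ds\right|>0.
\]
\end{bigthm}

\begin{remark}[Abelian covers]
If $\Gamma=\Z^d$, then $D=d$ and $p_t$ is the Gaussian density with covariance $t\Sigma$. For fixed $x$, replacing $\Theta(\geo_tx)$ by $F(x,t)$, or $t$ by $t+O(1)$, changes the main term by an admissible error. We thus obtain \cite[Theorem A]{CR} for H\"older observables and without the factor $\log\log T$.
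\end{remark}

\begin{remark}[Size of the main term]\label{rk:tight}
By \eqref{eq:gauss}, the factor $Tp_t(\Theta(\geo_tx))$ is of order $T/(\log T)^{D/2}$ when $x$ is fixed and $|F(x,t)|=O(\sqrt t)$. This is the typical situation: we check in \S\ref{sec:proofA} that the random variables $|F(\cdot,t)|/\sqrt t$ are tight under $\mu$. On covers of faster growth, the ergodic integrals are smaller than $T/(\log T)^N$ for every $N$; see Remark \ref{rk:fast}.
\end{remark}

Call $\int\bar F(\cdot,1)\,dm'$ the \emph{drift} of a $\geo_t$-invariant probability measure $m'$ on $M$. The set $\fC\subset\R^d$ of all drifts is compact, convex and symmetric. The pressure
\[
P(u)=\sup_{m'}\Big(h_{m'}(\geo_1)+u\cdot\int\bar F(\cdot,1)\,dm'\Big)
\]
is analytic, its Hessian is positive definite, and $\nabla P$ is a diffeomorphism from $\R^d$ onto the interior of $\fC$ \cite{BL1}. For $v=\nabla P(u)$ we put $\cE(v)=P(u)-u\cdot v$.

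For the next two theorems, let $\Gamma=\Z^d\subset G=\R^d$. Proposition \ref{prop:char} gives an analytic family $(\mu_u)_{u\in\R^d}$ of $\horo_s$-invariant Radon measures of full support, with $\mu_0=\mu$ and $\mu_u(\gamma E)=e^{u\cdot\gamma}\mu_u(E)$. Up to normalization, these are the Babillot--Ledrappier measures \cite{BL2,Sar}.

\begin{bigthm}\label{thm:B}
Let $\Gamma=\Z^d$ and let $\mathfrak K$ be a compact subset of the interior of $\fC$. Suppose that $T$ is large and that $v=\Theta(\geo_tx)/t\in\mathfrak K$, where $t=h^{-1}\log T$. Define $u$ by $\nabla P(u)=v$. Then, for every $f\in C_c^\alpha(\tM)$ and $N\ge1$,
\[
\int_0^Tf\circ\horo_s(x)\,ds=\frac{T^{\cE(v)/h}}{t^{d/2}}\bigg(\Psi(x,T)\,\mu_u(f)+\sum_{j=1}^{N-1}\frac1{t^j}\sum_{|k|\le2j}\Psi_{j,k}(x,T)\,\partial_u^k\mu_u(f)+O(t^{-N})\bigg),
\]
uniformly in $x$ and $T$. The coefficients $\Psi$ and $\Psi_{j,k}$ are bounded and independent of $f$, and $\Psi$ is bounded below by a positive constant.
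\end{bigthm}

A point $x$ is \emph{generic} for a non-zero $\horo_s$-invariant Radon measure $\mu'$ if
\[
\lim_{T\to\infty}\frac{\int_0^Tf\circ\horo_s(x)\,ds}{\int_0^Tf_0\circ\horo_s(x)\,ds}=\frac{\mu'(f)}{\mu'(f_0)}\qquad\text{for all }f,f_0\in C_c(\tM)\text{ with }\mu'(f_0)\ne0 .
\]

\begin{bigthm}\label{thm:C}
Let $\Gamma=\Z^d$. A point $x\in\tM$ is generic for some invariant Radon measure if and only if $F(x,t)/t$ converges to an interior point $\nabla P(u)$ of $\fC$. The measure is then a multiple of $\mu_u$. In particular, $x$ is generic for $\mu$ if and only if $F(x,t)/t\to0$.
\end{bigthm}

\begin{remark}[What is left open]
We do not prove analogues of Theorems \ref{thm:B} and \ref{thm:C} for non-abelian nilpotent covers. When the drift tends to $\partial\fC$, we show that the point is not generic, but we give no asymptotic formula. Manifolds of higher dimension are not treated.
\end{remark}

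In the proofs we assume $\|f\|_{C^\alpha}\le1$, and we write $\beta=(D+1)/2$. The positive constants $C,c$ may depend on the cover, on $\alpha$, on $\supp f$, and on a compact set containing the parameter $u$.

\section{Renormalization}\label{sec:renorm}

\subsection{Markov sections}
We use Ratner's Markov section for three-dimensional Anosov flows \cite{Rat}, whose rectangles have connected sides. The stable and unstable foliations are $C^{1+\eps}$ \cite{HK}, so the section can be described as follows (compare \cite{Dol}).

There are finitely many disjoint rectangles $R_j\subset M$ transverse to the flow. Each $R_j$ is a union of stable horocycle arcs $W(y)\ni y$, where $y$ ranges over a compact arc $U_j$ of an unstable horocycle. It has $C^1$ coordinates $U_j\times V_j$ in which the arcs $W(y)$ are vertical and the weak unstable leaves are horizontal. Put $U=\bigsqcup U_j$.

The transitions between rectangles are the edges of a finite directed graph, which we may take strongly connected and aperiodic. A path $a$ from $i$ to $j$, of length $|a|$, determines an embedding $a\colon U_j\to U_i$ and a time $r_a\colon U_j\to\R_{\ge0}$ such that
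\[
\geo_{r_a(y)}W(ay)=\{y\}\times V_a\subset W(y),\qquad r_{aa'}=r_a\circ a'+r_{a'},\qquad r_a\asymp|a| .
\]
For each $n$, the \emph{cylinders} $aU_j$ with $|a|=n$ tile $U$, and the intervals $V_a$, for the paths of length $n$ ending at $j$, tile $V_j$. The maps $a$ have uniformly bounded distortion. In an adapted metric, they contract by at least $\lambda^{-|a|}$, where $\lambda>1$. In a formula evaluated at $y\in U_j$, sums over $a$ always run over paths ending at $j$.

\begin{lemma}\label{lem:uni}
The functions $r_a$ are uniformly Lipschitz. There are $c>0$ and $N_0$ such that, for every path $a$ ending at $j$, there is a path $a_0$ of length $N_0$ ending at $j$ for which all paths $a'=a''a_0$ satisfy
\begin{equation}\label{eq:uni}
|(r_a-r_{a'})(y)-(r_a-r_{a'})(y')|\ge c|y-y'|,\qquad y,y'\in U_j.
\end{equation}
\end{lemma}

\begin{proof}
The contact form $\varpi$ is invariant under the geodesic flow, equals $1$ on its generator, and vanishes on stable and unstable horocycles. The curve $c_a(y)=\geo_{r_a(y)}(ay)$ is a horizontal line $U_j\times\{v_a\}$ of $R_j$, with $v_a\in V_a$. Since $ay$ moves along an unstable horocycle, $\varpi(\dot c_a)=r_a'$. This proves the first claim.

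As $d\varpi$ is an area form on $R_j$, Stokes' theorem on $[y,y']\times[v_a,v_{a'}]$ shows that the left-hand side of \eqref{eq:uni} is $\asymp|y-y'|\,|v_a-v_{a'}|$. Choose $N_0$ so that each $V_j$ contains two disjoint intervals $V_{a_0}$ with $|a_0|=N_0$. One of them is at a definite distance from $v_a$, and it contains $v_{a''a_0}$ for all $a''$.
\end{proof}

\subsection{Plaques}\label{sec:plaques}
Lift each $R_j$ to $\tM$, keeping the notation. There are elements $\kappa_a\in\Gamma$ with
\[
\geo_{r_a(y)}W(ay)\subset\kappa_aW(y),\qquad\kappa_{aa'}=\kappa_a\kappa_{a'} .
\]
The group $\pi_1(\tS)$ is a non-trivial normal subgroup of $\pi_1(S)$, so its limit set is the whole circle at infinity. The geodesic flow on $\tM$ is therefore non-wandering and topologically transitive \cite{Ebe}. Consequently,
\begin{equation}\label{eq:loops}
\text{for every vertex $j$ and every $\gamma\in\Gamma$, there is a non-empty loop $a$ at $j$ with $\kappa_a=\gamma$.}
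\end{equation}

A \emph{plaque} is a horocycle arc $\Pi=W(y,t,\gamma)=\geo_{-t}\gamma W(y)$. We call $t=t_\Pi$ its time and $\gamma=\gamma_\Pi$ its label, and we write $y=y_\Pi$. Its length is denoted by $|\Pi|$. For each $n$, it is tiled by the subplaques
\begin{equation}\label{eq:subdiv}
W\big(ay,\ t-r_a(y),\ \gamma\kappa_a^{-1}\big),\qquad|a|=n .
\end{equation}

Every horocycle in $\tM$ has tilings $\cP_n$, $n\ge0$, by plaques with times in $[n-C,n]$, such that each plaque of $\cP_{n+1}$ is the union of boundedly many of its subplaques which belong to $\cP_n$. Indeed, if the horocycle avoids the weak stable leaves bounding the flow boxes over the rectangles, we cut its image under $\geo_n$ along these boxes. The remaining horocycles are limits of these, and we pass to a subsequence along which the tilings converge.

\subsection{The renewal equation}
For $s\in\C$ and $\zeta\in\C^d$, consider the operator
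\[
\cM_{s,\zeta}\phi(y)=\sum_{|a|=1}e^{-sr_a(y)+\zeta\cdot\bar\kappa_a}\phi(ay)\qquad\text{on }C^\alpha(U).
\]
We recall the standard thermodynamic formalism \cite{PP}. For real $u$, the operator $\cM_{P(u),u}$ has the simple leading eigenvalue $1$, a spectral gap, and a positive Lipschitz eigenfunction $\psi_u$. The weights
\[
w_a(y)=w_a^u(y)=e^{-P(u)r_a(y)+u\cdot\bar\kappa_a}\,\psi_u(ay)/\psi_u(y)
\]
have uniformly Lipschitz logarithms, and
\begin{equation}\label{eq:weights}
\sum_{|a|=n}w_a=1,\qquad C^{-|a|}\le w_a\le Ce^{-c|a|}.
\end{equation}
The Markov operator $\cW\phi=\sum_{|a|=1}w_a\,\phi\circ a$ has a non-atomic invariant probability measure $\nu$, with $\nu(aU_j)\asymp w_a$. We put $\bar r=\nu(\sum_{|a|=1}w_ar_a)$.

We view functions on $\Gamma$ as formal sums $\xi=\sum\xi(\gamma)\gamma$, multiplied by convolution, and we write $\xi^\sharp=\sum\xi(\gamma)$. Define
\[
I(y,t)=\sum_{\gamma\in\Gamma}\Big(\int_{W(y,t,\gamma)}f\,ds\Big)\gamma\in\C\Gamma .
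\]
By \eqref{eq:subdiv}, $I(y,t)=\sum_{|a|=1}I(ay,t-r_a(y))\kappa_a$. Let $\chi$ be smooth and non-decreasing, with $\chi(t)=0$ for $t\le0$ and $\chi(t)=1$ for $t\ge1$. Put $J(y,t)=\chi(t)I(y,t)$ and
\[
\Phi(y,t)=\sum_{|a|=1}\big(\chi(t)-\chi(t-r_a(y))\big)\,I(ay,t-r_a(y))\,\kappa_a .
\]
Then $\Phi$ is $\alpha$-H\"older in $(y,t)$, vanishes for $t\notin[0,C]$, and is supported in a fixed finite subset of $\Gamma$. It is non-negative if $f$ is. Moreover $J(y,t)=\Phi(y,t)+\sum_{|a|=1}J(ay,t-r_a(y))\kappa_a$.

Multiply the coefficients of $\gamma$ in $J$ and $\Phi$ by $e^{-P(u)t+u\cdot\bar\gamma}/\psi_u(y)$, and call the results $J^u$ and $\Phi^u$. Iterating the last identity gives
\[
J^u(y,t)=\sum_aw_a(y)\,\Phi^u(ay,t-r_a(y))\,\kappa_a,
\]
where only paths with $|a|\le C(1+t)$ contribute. So, in the $\ell^1$ norm, $J^u(y,\cdot)$ is $O(1+t)$, and so is its local H\"older constant. Its Laplace transform in $t$ is, for $\re z>0$,
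\begin{equation}\label{eq:laplace}
\widehat{J^u}(z)=(1-\cL_z)^{-1}\widehat{\Phi^u}(z),\qquad\text{where}\quad\cL_z\phi(y)=\sum_{|a|=1}w_a(y)e^{-zr_a(y)}\phi(ay)\kappa_a .
\end{equation}

We will invert Laplace transforms with the following lemma.

\begin{lemma}\label{lem:invert}
Let $j\colon[0,\infty)\to\C$ satisfy $|j(t)|\le C(1+t)$, and $|j(t)-j(t')|\le C(1+t)|t-t'|^\alpha$ for $|t-t'|\le1$. Let $b_0,\delta,A>0$ and $0<\sigma<k$, with $k$ an integer. Assume that
\begin{enumerate}
\item $\hat j$ extends holomorphically to $\{|\re z|<\delta,\ |\im z|>b_0/2\}$, where it is bounded by $C(1+|z|)^A$;
\item $|\hat j^{(k)}(z)|\le C|z|^{\sigma-k-1}$ for $0<\re z<\delta$ and $|\im z|\le b_0$.
\end{enumerate}
Then $|j(t)|\le C't^{-\sigma}$ for $t\ge1$, where $C'$ depends only on the constants above.
\end{lemma}

\begin{proof}
Fix a large $t$ and a smooth probability density $\vartheta$ supported in $(0,1)$. Put $\eps=t^{-(k+1)/\alpha}$. Convolving $s\mapsto s^kj(s)$ with $\eps^{-1}\vartheta(\cdot/\eps)$ changes its value at $t$ by $O(1)$. The convolution has Laplace transform $(-1)^k\hat j^{(k)}(z)\hat\vartheta(\eps z)$. Invert it along $\re z=1/t$, and move the parts with $|\im z|\ge b_0$ to $\re z=-\delta/2$. By Cauchy's estimates, these parts contribute $O(e^{-\delta t/2}\eps^{-A-1})$, and the horizontal segments contribute $O(1)$. The central part is at most $C\int_\R|1/t+ib|^{\sigma-k-1}db\le Ct^{k-\sigma}$.
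\end{proof}

\section{Twisted transfer operators}\label{sec:twisted}

\subsection{Dolgopyat's inequality}
The formula for $\cL_z$ makes sense for functions with values in any Hilbert space $\mathfrak H$ with a unitary right action of $\Gamma$. We will use $\ell^2(\Gamma)$ and characters.

\begin{proposition}\label{prop:dolg}
For every $b_0>0$ there are $\delta,A,C>0$, independent of $\mathfrak H$, such that $\|(1-\cL_z)^{-1}\|\le C(1+|z|)^A$ on $C^\alpha(U,\mathfrak H)$ whenever $|\re z|<\delta$ and $|\im z|\ge b_0$.
\end{proposition}

\begin{proof}
Let $b=\im z$ and $l=\eps/(1+|b|)$, where $\eps$ is a small constant. Tile $U$ by the maximal cylinders $Q$ of length at most $l$. They have length $\asymp l$, and each $aQ$ is contained in one of them. Let $\phi^*$ be the function equal, on each $Q$, to $l^\alpha$ times the H\"older constant of $\phi|_Q$. Here $\|\cdot\|$ is the norm of $L^2(\nu)$, in which $\cW$ and $\cL_{ib}$ are contractions.

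\emph{Step I (Regularity).} The functions $\log w_a$ and $r_a$ are uniformly Lipschitz, and $(1+|b|)l\le1$. Hence, almost everywhere,
\begin{equation}\label{eq:LY}
(\cL_{ib}^N\phi)^*\le C_1\cW^N\big(|\phi|+\lambda^{-\alpha N}\phi^*\big),
\end{equation}
with $C_1$ independent of $N$ and $b$.

\emph{Step II (Cancellation).} Let $N\ge N_0$, and let $\phi_0$ be obtained by averaging $\phi$ over each cylinder $aQ$ with $|a|=N$. Then $\|\phi_0\|\le\|\phi\|$ and $\|\phi-\phi_0\|\le C\lambda^{-\alpha N}\|\phi^*\|$. Fix $Q$. The vectors $v_a=\phi_0(ay)\kappa_a$ do not depend on $y\in Q$, and on $Q$ we have
\begin{equation}\label{eq:var}
\cW^N|\phi_0|^2-|\cL^N_{ib}\phi_0|^2=\frac12\sum_{|a|=|a'|=N}w_aw_{a'}\big|e^{-ibr_a}v_a-e^{-ibr_{a'}}v_{a'}\big|^2 .
\end{equation}
Suppose that $a,a'$ satisfy \eqref{eq:uni}. If $\eps$ is small, the phase $b(r_a-r_{a'})$ oscillates by at most $1$ on $Q$. By bounded distortion, $Q$ contains two subcylinders of measure at least $c\nu(Q)$ at distance at least $cl$. Between them the phase varies by at least $c|b|l$, which is bounded below in terms of $b_0$. So $|\int_Qe^{ib(r_a-r_{a'})}d\nu|\le(1-c)\nu(Q)$, and expanding the square gives
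\[
\int_Q\big|e^{-ibr_a}v_a-e^{-ibr_{a'}}v_{a'}\big|^2d\nu\ge c\,\nu(Q)\,|v_a|^2 .
\]
By Lemma \ref{lem:uni}, for each $a$ such paths $a'$ have total weight at least $c$. Each weight is comparable to a constant on $Q$. Integrating \eqref{eq:var}, we get $\|\cL_{ib}^N\phi_0\|\le(1-c_1)\|\phi_0\|$ with $c_1>0$ independent of $N$ and $b$. After increasing $C_1$,
\begin{equation}\label{eq:contract}
\|\cL_{ib}^N\phi\|\le(1-c_1)\|\phi\|+C_1\lambda^{-\alpha N}\|\phi^*\| .
\end{equation}

\emph{Step III (Conclusion).} Put $\|\phi\|_b=\|\phi\|+\frac{c_1}{2C_1}\|\phi^*\|$. By \eqref{eq:LY} and \eqref{eq:contract}, we have $\|\cL^N_{ib}\|_b\le1-c_1/2$ for a fixed large $N$. The computation of Step I also gives $\|\cL_z^N-\cL_{ib}^N\|_b\le C|\re z|$, and $\|\cL_z\|_b\le C$. Thus $\|\cL_z^n\|_b\le Ce^{-cn}$ when $|\re z|$ is small. Finally, there are $O(1/l)$ cylinders $Q$, and by \eqref{eq:weights} each has measure at least a fixed power of $l$. Therefore $c\|\phi\|_b\le\|\phi\|_{C^\alpha}\le Cl^{-A}\|\phi\|_b$ for some $A$.
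\end{proof}

\subsection{Twists by characters}
For $\zeta=u+i\theta\in\C^d$, let $I_\zeta(y,t)=\sum_\gamma e^{\zeta\cdot\bar\gamma}\int_{W(y,t,\gamma)}f\,ds$.

\begin{proposition}\label{prop:char}
The functions $P$ and $\psi$ extend holomorphically to a neighbourhood of $\R^d$ in $\C^d$. On it there is a holomorphic family of linear functionals $\mu_\zeta$ on $C^\alpha_c(\tM)$ with the following properties. Let $u$ range over a compact set, let $\theta_0>0$ be small, and let $N\ge1$ and $t\ge1$.
\begin{enumerate}
\item If $|\theta|\le\theta_0$, then $I_\zeta(y,t)=e^{tP(\zeta)}\psi_\zeta(y)\mu_\zeta(f)+O(t^{-N}e^{tP(u)})$.
\item If $\Gamma=\Z^d$, $\theta\in[-\pi,\pi]^d$ and $|\theta|\ge\theta_0$, then $I_\zeta(y,t)=O(t^{-N}e^{tP(u)})$.
\item For real $u$, we have $\mu_u(f)=\nu(\widehat{\Phi^u}(0)^\sharp)/\bar r$. This is an $\horo_s$-invariant Radon measure of full support, and $\mu_u(\gamma E)=e^{u\cdot\bar\gamma}\mu_u(E)$.
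\end{enumerate}
We can normalize $\psi$ so that $\mu_0=\mu$, and then
\begin{equation}\label{eq:length}
|W(y,t,\gamma)|=e^{ht}\psi_0(y)\big(1+O(t^{-N})\big).
\end{equation}
\end{proposition}

\begin{proof}
Apply the character $\gamma\mapsto e^{i\theta\cdot\bar\gamma}$ to \eqref{eq:laplace}. Then $J^u$ becomes $\chi(t)e^{-tP(u)}I_\zeta/\psi_u$, and $\cL_z$ becomes a scalar operator $\cL_{z,\theta}$ conjugate to $\cM_{P(u)+z,\zeta}$. By analytic perturbation theory, for small $\theta$ the only singularity of $(1-\cL_{z,\theta})^{-1}$ in a fixed disc about $0$ is a simple pole, at a point $z=P(\zeta)-P(u)$ with $\re z\le0$. The residue has rank one, with range spanned by $\psi_\zeta/\psi_u$. For $\theta=0$,
\begin{equation}\label{eq:pole}
(1-\cL_{z,0})^{-1}\phi=\frac{\nu(\phi)}{\bar rz}+O(1).
\end{equation}
Define $\mu_\zeta(f)$ by requiring that the Laplace transform of $\chi I_\zeta$ have residue $\psi_\zeta\mu_\zeta(f)$ at $P(\zeta)$. After we subtract the main term in (1), Lemma \ref{lem:invert} applies with any $\sigma$, thanks to Proposition \ref{prop:dolg}. This proves (1) and the formula in (3).

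For (2), recall that $\cL_{0,\theta}$ has essential spectral radius less than $1$. An eigenfunction with eigenvalue $1$ has constant modulus and satisfies $e^{i\theta\cdot\kappa_a}\phi(ay)=\phi(y)$ for all $a$ \cite[Chapter 4]{PP}. Evaluating at the fixed points of loops contradicts \eqref{eq:loops}. By compactness, $1-\cL_{z,\theta}$ is invertible for $z$ in a fixed disc, and we conclude as before.

The formula in (3) shows that $\mu_u$ is positive and non-zero, and (1) gives its transformation rule under $\Gamma$. For the observable $f\circ\horo_s-f$, the sum $I_u(y,t)$ reduces to boundedly many terms coming from the endpoints of the arcs. By \eqref{eq:subdiv}, each is $O(e^{u\cdot\bar\kappa_a})$ for a path with $r_a=t+O(1)$, and this is $o(e^{tP(u)})$ by \eqref{eq:weights}. So $\mu_u$ is invariant. It has full support because the flow on $M$ is minimal. By unique ergodicity, $\mu_0$ is a multiple of $\mu$. Finally, \eqref{eq:length} is (1) for $\zeta=0$ and a function with $\sum_\gamma f\circ\gamma=1$.
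\end{proof}

\section{The spectral picture}\label{sec:spectral}

In this section $u=0$. Put $\|\xi\|_{(j)}=\sum(1+|\gamma|)^j|\xi(\gamma)|$, and let $\cA$ be the Banach algebra defined by $\|\cdot\|_{(5)}$. Let $\cB$ be the space of $\phi\colon U\to\cA$ with $\sum_\gamma(1+|\gamma|)^5\|\phi(\cdot)(\gamma)\|_{C^\alpha}<\infty$. Since $|\kappa_a|\le C|a|$, the series $\sum\cL_z^n$ converges on $\cB$ for $\re z>0$.

\subsection{Reduction to a random walk}

\begin{proposition}\label{prop:renewal}
There are an everywhere positive probability measure $\rho\in\cA$ and a number $\tau>0$ for which the following holds, with $H=(1-\rho)/\tau$. There are $B(z)\in\cA$, $\varphi_z\in\cB$, and bounded operators $N_z\colon\cB\to\cB$ and $\ell_z\colon\cB\to\cA$, all holomorphic near $z=0$, such that:
\begin{enumerate}
\item $B(z)=H+zB_1(z)$, with $B_1(0)^\sharp=1$;
\item if $z$ is small and $\re z>0$, then $(1-\cL_z)^{-1}\phi=N_z\phi+\xi\varphi_z$, where $\xi\in\cA$ satisfies $\xi B(z)=\ell_z(\phi)$;
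\item $\ell_0(\phi)^\sharp\,\varphi_0(y)^\sharp=\nu(\phi^\sharp)/\bar r$ for all $y\in U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal C_K$ be the cone of non-negative $\phi\in\cB$ such that $\phi(y)(\gamma)\le e^{K|y-y'|^\alpha}\phi(y')(\gamma)$ whenever $y,y'$ lie in the same $U_j$. For large $K$ we have $\cL_0\mathcal C_K\subset\mathcal C_{K'}$, where $K'=\lambda^{-\alpha}K+C<K$. Fix $y_1\in U_1$ and define
\[
\omega_z\phi=\eta\,(\cL_z\phi)(y_1)\in\cA,\qquad\cK_z\phi=\cL_z\phi-(\omega_z\phi)\one_{U_1}.
\]
If $\eta>0$ is small, then $\cK_0$ preserves $\mathcal C_K$, and $\cK_0\phi\ge\frac12\cL_0\phi$ for $\phi\in\mathcal C_K$.

The mass $\nu(\phi^\sharp)$ is preserved by $\cL_0$, so $\cK_0$ lowers it by $\nu(U_1)(\omega_0\phi)^\sharp$. Choose $n$ such that every vertex is joined to the vertex $1$ by a path of length $n$. For $\phi\in\mathcal C_K$,
\[
(\omega_0\cK_0^{n-1}\phi)^\sharp\ge\eta\,2^{1-n}(\cL_0^n\phi)^\sharp(y_1)\ge c\,\nu(\phi^\sharp).
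\]
Hence the mass of $\cK_0^k\phi$ decays exponentially in $k$. On the cone, the mass is comparable to $\sum_\gamma\|\phi(\cdot)(\gamma)\|_{C^\alpha}$, and every real $\phi$ is a difference of two elements of the cone of comparable size. As $\cK_0^k$ moves supports in $\Gamma$ by $O(k)$, the polynomial weights cost only a factor $O(k^5)$. So $\cK_0$ has spectral radius less than $1$ on $\cB$, and $N_z=(1-\cK_z)^{-1}$ is holomorphic near $0$.

Put $\varphi_z=N_z\one_{U_1}$, $\rho(z)=\omega_z\varphi_z$ and $\rho=\rho(0)$. Then $\rho\ge\eta\sum_{k\ge0}2^{-k}(\cL_0^{k+1}\one_{U_1})(y_1)$, which is everywhere positive by \eqref{eq:loops}. Let $\phi'=(1-\cL_z)^{-1}\phi$ and $\xi=\omega_z\phi'$. All our operators commute with left multiplication by $\cA$. So $\phi'=N_z\phi+\xi\varphi_z$, and applying $\omega_z$ gives $\xi(1-\rho(z))=\omega_zN_z\phi$. Summing over $\Gamma$,
\[
(1-\cL_{z,0})^{-1}\phi^\sharp=(N_z\phi)^\sharp+\frac{(\omega_zN_z\phi)^\sharp\,\varphi_z^\sharp}{1-\rho(z)^\sharp}.
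\]
Compare this with \eqref{eq:pole} for $\phi=\one_{U_1}$. We find that $\rho(z)^\sharp=1-\tau z+O(z^2)$ with $\tau>0$. Set $B(z)=(1-\rho(z))/\tau$ and $\ell_z=\omega_zN_z/\tau$. Then (1) and (2) hold, and (3) follows from the same comparison for general $\phi$.
\end{proof}

\subsection{The generator of the walk}
Let $\fI$ be the ideal generated by $\fn$ in the complex universal enveloping algebra $\mathcal U(\fn)$, and let $\cT=\mathcal U(\fn)/\fI^3$. This algebra is finite dimensional, and $[\fn,\fn]\subset\fI^2$. The map
\[
g\mapsto[g]=1+\log g+\tfrac12(\log g)^2\in\cT
\]
is multiplicative, and $[\gamma]=O(1+|\gamma|^2)$. It therefore extends to an algebra homomorphism $\cA\to\cT$.

\begin{lemma}\label{lem:generator}
We have $[H]=-L$ in $\cT$. In particular, $\sum H(\gamma)\bar\gamma=0$.
\end{lemma}

\begin{proof}
The flip $\iota(x)=-x$ preserves $m$, and $F(\iota\geo_tx,t)=F(x,t)^{-1}$. Hence $\int\log F(x,t)\,dm=0$. Since $(\log F)^2=\sum\bar F_i\bar F_jX_iX_j$ in $\cT$, we get $\int[F(x,t)]\,dm=1+tL+o(t)$.

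Let $\kappa(x,t)=\kappa_a$, where $a$ is the path of flow boxes visited by $x$ up to time $t$. Then $\kappa(x,t)=g_1F(x,t)g_2$ with $g_1,g_2$ in a compact set, so $[\kappa]-[F]=O(1+|\bar F|)$. The mean of this difference is $O(1+\sqrt t)$. Therefore, as $z\downarrow0$,
\begin{equation}\label{eq:firstway}
\int_0^\infty e^{-zt}\int[\kappa(x,t)]\,dm\,dt=z^{-2}L+o(z^{-2}).
\end{equation}

We compute the same quantity in a second way. Write $x\in\geo_sW(y)$ with $0\le s<r(y)$, where $r$ is the return time to the section. Under $m$, the pair $(y,s)$ has law $\bar r^{-1}d\nu\,ds$ \cite[Chapter 6]{PP}. Put
\[
k_z(y)=\int_0^{r(y)}e^{-zs}ds,\qquad\phi_z=\sum_{|a|=1}w_a\kappa_a\int_0^{r_a}e^{-zs}ds .
\]
The times at which the orbit has made exactly $n\ge1$ returns contribute $\bar r^{-1}\int k_z[\cL_z^{n-1}\phi_z]\,d\nu$ to \eqref{eq:firstway}. By Proposition \ref{prop:renewal}, the left-hand side of \eqref{eq:firstway} is thus
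\[
\xi_1(z)[B(z)]^{-1}\xi_2(z)+O(1),\qquad\xi_1(z)=[\ell_z\phi_z],\quad\xi_2(z)=\bar r^{-1}\int k_z[\varphi_z]\,d\nu .
\]
Since $\nu(k_0)=\nu(\phi_0^\sharp)=\bar r$, we have $\xi_1(0)\xi_2(0)\in1+\fI$. Also $[H]\in\fI$ and $[B_1(0)]\in1+\fI$. Modulo $\fI^2$, the last expression is therefore $-z^{-2}[H]+O(z^{-1})$. As $L\in\fI^2$, comparison with \eqref{eq:firstway} gives $[H]\in\fI^2$. But then $\fI[H]=[H]\fI=0$, so the same expansion holds in $\cT$, and $[H]=-L$.
\end{proof}

\subsection{Resolvent estimates}
Fix a finite symmetric generating set $\{s_i\}$ of $\Gamma$. Put $\nabla_i=s_i-1$ and $\Delta=\sum\nabla_i^*\nabla_i$. Writing each $\gamma-1$ as a telescoping sum, we see that
\begin{equation}\label{eq:telescope}
\xi^\sharp=0\quad\Longrightarrow\quad\xi=\sum c_i\nabla_i=\sum\nabla_ic_i',\qquad\|c_i\|_{\ell^1},\|c'_i\|_{\ell^1}\le C\|\xi\|_{(1)} .
\end{equation}
Telescoping twice, $H=\sum n_i\nabla_i+\sum\nabla_ic_{ij}\nabla_j$ with $n_i\in\R$ and $c_{ij}\in\ell^1$. By Lemma \ref{lem:generator}, $\sum n_i\bar s_i=0$. If $I_\Gamma$ is the augmentation ideal of $\R\Gamma$, then $\gamma-1\mapsto\bar\gamma$ identifies $I_\Gamma/I_\Gamma^2$ with $\R^d$. So $\sum n_i\nabla_i$ belongs to $I_\Gamma^2=\sum\nabla_i\,\R\Gamma\,\nabla_j$, and we may take all $n_i=0$. Together with the positivity of $\rho$, this gives, for $v\in\ell^2(\Gamma)$,
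\begin{equation}\label{eq:sector}
|\langle Hv,v\rangle|\le C\langle\Delta v,v\rangle,\qquad\re\langle Hv,v\rangle=\frac1{2\tau}\sum_\gamma\rho(\gamma)\|\gamma v-v\|^2\ge c\langle\Delta v,v\rangle .
\end{equation}

We work in the von Neumann algebra of bounded left convolution operators on $\ell^2(\Gamma)$. Its trace $\tr\xi=\xi(1)$ is normalized. The norms $\|\xi\|_{L^p}=(\tr|\xi|^p)^{1/p}$ increase with $p$ and satisfy H\"older's inequality \cite{FK}, and $\|\cdot\|_{L^\infty}$ is the operator norm. Since $\xi(\gamma)=\tr(\xi\gamma^{-1})$, we have $\|\xi\|_{\ell^\infty}\le\|\xi\|_{L^1}$.

\begin{lemma}\label{lem:resolvent}
Let $\xi_1,\xi_2,B$ be holomorphic $\cA$-valued functions near $0$, where $B$ satisfies Proposition \ref{prop:renewal}(1). Let $k=D+1$. For small $z$ with $\re z>0$, the operator $B(z)$ is invertible, and
\[
\Big\|\partial_z^k\Big(\xi_1(z)B(z)^{-1}\xi_2(z)-\xi_1(0)^\sharp\xi_2(0)^\sharp\,(z+H)^{-1}\Big)\Big\|_{\ell^\infty}\le C|z|^{\beta-k-1}.
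\]
\end{lemma}

\begin{proof}
Let $\Lambda=(|z|+\Delta)^{-1/2}$. In operator norm, $\Lambda=O(|z|^{-1/2})$, while $\nabla_i\Lambda$ and $\Lambda\nabla_i$ are $O(1)$. By \eqref{eq:sector}, $|\langle(z+H)v,v\rangle|\ge c\langle(|z|+\Delta)v,v\rangle$, so $\Lambda(z+H)\Lambda$ has a uniformly bounded inverse. By \eqref{eq:telescope},
\[
B(z)-(z+H)=z\sum c_i\nabla_i+O(z^2),
\]
so $\Lambda(B(z)-z-H)\Lambda=O(|z|^{1/2})$. Thus $G_0=(z+H)^{-1}$ and $G_1=B(z)^{-1}$ are both of the form $\Lambda\,O(1)\,\Lambda$.

Let $n=k+1$. Varopoulos' theorem \cite[Chapter VI]{VSC} gives $\tr e^{-s\Delta}\le Cs^{-D/2}$. Since $n>D$,
\[
\|\Lambda\|_{L^n}^n=C\int_0^\infty s^{n/2-1}e^{-|z|s}\tr e^{-s\Delta}\,ds\le C|z|^{(D-n)/2}.
\]
Put $E=|z|^{-1+D/2n}$, so that $E\ge|z|^{-1/2}$. Using the resolvent identity for $G_1-G_0$, we obtain, for $j=0,1$,
\begin{equation}\label{eq:gain}
\|G_j\|_{L^n}\le CE,\qquad\|\nabla_iG_j\|_{L^n}+\|G_j\nabla_i\|_{L^n}+\|G_1-G_0\|_{L^n}\le C|z|^{1/2}E .
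\end{equation}

By the Leibniz rule, $\partial_z^k(\xi_1G_1\xi_2)$ equals $(-1)^kk!\,\xi_1G_1(B'G_1)^k\xi_2$ plus products of at most $k$ factors $G_1$ with bounded operators. These products have $L^1$ norm $O(E^k)=O(|z|^{1/2}E^n)$. In the first term, we replace one at a time $\xi_1$ and $\xi_2$ by $\xi_1(0)^\sharp$ and $\xi_2(0)^\sharp$, each $B'$ by $1$, and each $G_1$ by $G_0$. By \eqref{eq:telescope}, \eqref{eq:gain} and H\"older's inequality, each replacement costs $O(|z|^{1/2}E^n)$ in $L^1$. The result is $\xi_1(0)^\sharp\xi_2(0)^\sharp\,\partial_z^kG_0$, and $|z|^{1/2}E^n=|z|^{\beta-k-1}$.
\end{proof}

Let $K_t=e^{-tH}$. It is a probability measure on $\Gamma$, namely the law of a continuous-time random walk.

\begin{corollary}\label{cor:walk}
For $t\ge1$ we have $\|J^0(y,t)-\mu(f)K_t\|_{\ell^\infty}\le Ct^{-\beta}$. If $\xi^\sharp=0$, then $\|\xi K_t\|_{\ell^\infty}\le C\|\xi\|_{(1)}t^{-\beta}$.
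\end{corollary}

\begin{proof}
The Laplace transform of $K_t$ is $(z+H)^{-1}=\tau(1+\tau z-\rho)^{-1}$. As $\|\rho\|_{\ell^1}=1$, it satisfies hypothesis (1) of Lemma \ref{lem:invert} for every $b_0$ and small $\delta$. So does $\widehat{J^0}$, by Proposition \ref{prop:dolg} with $\mathfrak H=\ell^2(\Gamma)$.

Near $0$, Proposition \ref{prop:renewal} writes $\widehat{J^0}(y,z)$ as a holomorphic function plus $\xi_1B^{-1}\xi_2$, where $\xi_1=\ell_z(\widehat{\Phi^0}(z))$ and $\xi_2=\varphi_z(y)$. By Propositions \ref{prop:renewal}(3) and \ref{prop:char}(3), $\xi_1(0)^\sharp\xi_2(0)^\sharp=\mu(f)$. Lemma \ref{lem:resolvent} then gives hypothesis (2) of Lemma \ref{lem:invert}, with $\sigma=\beta$, for each coefficient of the difference. This proves the first claim. For the second, argue in the same way with $\xi_1=\nabla_i$, $B=z+H$ and $\xi_2=1$, and then use \eqref{eq:telescope}.
\end{proof}

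In Appendix \ref{app} we deduce from Lemma \ref{lem:generator} and Corollary \ref{cor:walk} that $\|K_t-p_t\|_{\ell^\infty(\Gamma)}\le Ct^{-\beta}$. Recall that $J^0=e^{-ht}I/\psi_0$ for $t\ge1$. Using \eqref{eq:length}, we obtain the main result of this section.

\begin{proposition}\label{prop:plaque}
Every plaque $\Pi$ with $t_\Pi\ge1$ satisfies
\[
\int_\Pi f\,ds=|\Pi|\Big(\mu(f)\,p_{t_\Pi}(\gamma_\Pi)+O(t_\Pi^{-\beta})\Big).
\]
\end{proposition}

\section{Horocycle ergodic integrals and proofs of the theorems}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}
Let $T$ be large, $t=h^{-1}\log T$ and $n=\lceil t\rceil$. Consider the arc $A=\{\horo_s(x):0\le s\le T\}$. By \eqref{eq:length}, the plaques of $\cP_k$ have length $\asymp e^{hk}$. So $A$ meets boundedly many plaques of $\cP_n$, and their labels are within bounded distance of $\Theta(\geo_tx)$.

Let $\cF$ be the family of maximal plaques contained in $A$, among those in the tilings $\cP_k$ with $n/2\le k\le n$. It has boundedly many members from each $\cP_k$: for $k<n$, such a member lies in a plaque of $\cP_{k+1}$ which contains an endpoint of $A$. The rest of $A$ is contained in two plaques of $\cP_{\lceil n/2\rceil}$. Writing $k_\Pi=|t-t_\Pi|$, we have
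\begin{equation}\label{eq:family}
|\Pi|\asymp Te^{-hk_\Pi},\qquad\sum_{\Pi\in\cF}|\Pi|=T+O(\sqrt T),\qquad|\gamma_\Pi^{-1}\Theta(\geo_tx)|\le C(1+k_\Pi).
\end{equation}
The first two estimates imply that some $\Pi\in\cF$ has $k_\Pi\le C$.

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proofA}
For bounded $T$ the estimate is trivial. For large $T$ and $\Pi\in\cF$, the bounds \eqref{eq:gauss} and \eqref{eq:family} give
\[
|p_{t_\Pi}(\gamma_\Pi)-p_t(\Theta(\geo_tx))|\le C(1+k_\Pi)t^{-\beta}.
\]
Summing Proposition \ref{prop:plaque} over $\cF$, we get
\[
\Big|\int_Af\,ds-T\mu(f)\,p_t(\Theta(\geo_tx))\Big|\le C\sqrt T+Ct^{-\beta}\sum_{\Pi\in\cF}(1+k_\Pi)|\Pi|\le CTt^{-\beta}.
\]

We turn to optimality. Take $f_0\in C_c^\infty(\tM)$ with $\mu(f_0)=1$, and $\gamma\in\Gamma$ with $\bar\gamma\ne0$, so that $|\gamma^j|\ge cj$. Put $f=f_0-f_0\circ\gamma$; then $\mu(f)=0$. Fix $x_0\in\tM$. Given $T$, let $x=\geo_{-t}x_0$ and $q=\lceil K\sqrt t\rceil$, where $K$ is a large constant. By telescoping, the estimate just proved, and \eqref{eq:gauss},
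\[
\sum_{j=0}^{q-1}\int_0^Tf\circ\horo_s(\gamma^jx)\,ds=T\Big(p_t(\Theta(x_0))-p_t(\gamma^q\Theta(x_0))+O(t^{-\beta})\Big)\ge cTt^{-D/2}.
\]
So one of these integrals is at least $cTt^{-\beta}$. Discarding the part of the orbit before its first visit to $\supp f$, we find $x'\in\supp f$ and $T'\le T$ with $\int_0^{T'}f\circ\horo_s(x')\,ds\ge cT/(\log T)^\beta$. This forces $T'\to\infty$, and the right-hand side is then at least $cT'/(\log T')^\beta$. \qed

\medskip
We now verify the tightness claimed in Remark \ref{rk:tight}. Take $f\ge0$ with $\sum_\gamma f\circ\gamma=1$, and $K\ge1$. Apply Theorem \ref{thm:A} at the $O(K^Dt^{D/2})$ points $\gamma x$ for which $|\gamma\Theta(\geo_tx)|\le K\sqrt t$, and add the results. By \eqref{eq:gauss}, the proportion of $s\in[0,T]$ with $|F(\horo_sx,t)|\le K\sqrt t+C$ is at least $1-Ce^{-cK^2}-CK^Dt^{-1/2}$. It remains to integrate over $x\in M$ with respect to the invariant measure $\mu$.

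\begin{remark}[Covers of faster growth]\label{rk:fast}
Let $\tS$ be a Galois cover, other than the universal one, whose deck group is not of polynomial growth. Then $\int_0^Tf\circ\horo_s(x)\,ds=O(T/(\log T)^N)$ for every $N$, uniformly in $x$. Indeed, everything up to Corollary \ref{cor:walk} applies with $G=\Gamma^{\rm ab}\otimes\R$, with the natural homomorphism $\Gamma\to G$ in place of the inclusion, and with $|\gamma|$ the word length. Growth enters only through Varopoulos' theorem, which needs only that balls have at least $cn^D$ elements. This now holds for every $D$ \cite{Gro,DW}. The bound $\|G_0^n\|_{L^1}\le C|z|^{D/2-n}$ from \eqref{eq:gain} and Lemma \ref{lem:invert} give $\|K_t\|_{\ell^\infty}\le Ct^{-D/2}$. Hence $\int_\Pi f\,ds=O(|\Pi|t_\Pi^{-D/2})$ for every $D$, and we sum over $\cF$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:B}}
We have $\Theta(\geo_tx)=tv$. For a plaque $\Pi\in\cP_k$ which meets $A$, where $k\le n$, put
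\[
\Omega_\Pi(\zeta)=\exp\big((t_\Pi-t)P(\zeta)+\zeta\cdot(tv-\gamma_\Pi)\big).
\]
Such a plaque is a subplaque, along some path $a$, of a plaque of $\cP_n$ meeting $A$. So $t_\Pi=t-r_a+O(1)$ and $\gamma_\Pi=tv-\kappa_a+O(1)$. By \eqref{eq:weights},
\begin{equation}\label{eq:Omega}
\Omega_\Pi(u)\asymp w^u_a\le Ce^{-ck_\Pi}.
\end{equation}
Moreover, $|\Omega_\Pi(\zeta)|\le\Omega_\Pi(u)e^{C|\zeta-u|(1+k_\Pi)}$. It follows that
\[
\Omega(\zeta)=\sum_{\Pi\in\cF}\Omega_\Pi(\zeta)\,\psi_\zeta(y_\Pi)
\]
is holomorphic and uniformly bounded on a complex ball of fixed radius about $u$. It does not depend on $f$. Since some $\Pi\in\cF$ has $k_\Pi\le C$, we also have $\Omega(u)\ge c$.

By Fourier inversion, with $\zeta=u+i\theta$,
\[
\int_\Pi f\,ds=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{-\zeta\cdot\gamma_\Pi}I_\zeta(y_\Pi,t_\Pi)\,d\theta .
\]
We insert Proposition \ref{prop:char} and sum over $\cF$. By \eqref{eq:Omega}, the errors add up to $O(t^{-N'}e^{t\cE(v)})$ for any $N'$. The same proposition, applied to $|f|$, bounds the contribution of the two remaining plaques by $Ce^{-ct}e^{t\cE(v)}$. Therefore
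\[
\int_Af\,ds=(2\pi)^{-d}\int_{|\theta|\le\theta_0}e^{t(P(\zeta)-\zeta\cdot v)}\,\Omega(\zeta)\,\mu_\zeta(f)\,d\theta+O\big(t^{-N'}e^{t\cE(v)}\big).
\]
Since $\nabla P(u)=v$, the phase is
\[
P(\zeta)-\zeta\cdot v=\cE(v)-\tfrac12\,\theta\cdot\nabla^2P(u)\theta+O(|\theta|^3).
\]
For small $\theta_0$, Laplace's method applies uniformly in $v\in\mathfrak K$. It expands the integral as $e^{t\cE(v)}t^{-d/2}$ times a series in $1/t$. The $j$-th coefficient is a differential operator of order $2j$, with bounded coefficients, applied to $\Omega(\zeta)\mu_\zeta(f)$ at $\zeta=u$. As $e^{t\cE(v)}=T^{\cE(v)/h}$, this is the claimed expansion, with
\[
\Psi(x,T)=\frac{\Omega(u)}{\sqrt{(2\pi)^d\det\nabla^2P(u)}}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:C}}
Theorem \ref{thm:B} will take care of interior drifts. Boundary drifts need a separate argument, which is a variant of the block exchange in \cite{SS} and of Kesten's pattern argument \cite{Kes}. Let $\|\cdot\|_\fC$ be the norm whose unit ball is $\fC$. Any path can be closed up, by adding boundedly many edges, to a loop coding a periodic orbit. Hence
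\begin{equation}\label{eq:speed}
\|\kappa_a\|_\fC\le r_a(y)+C .
\end{equation}

\begin{lemma}\label{lem:boundary}
For every compact set $K\subset\tM$ there are a compact set $K'$ and a constant $C$ such that every plaque $\Pi=W(y,t,\gamma)$ with $t\ge C$ satisfies
\[
|\Pi\cap K|\le C\,\frac{1+(t-\|\gamma\|_\fC)_+}{t}\,|\Pi\cap K'| .
\]
\end{lemma}

\begin{proof}
Let $\cN(R)$ be the set of paths $a$ with $|r_a(y)-t|\le R$ and $|\gamma-\kappa_a|\le R$. The subplaques \eqref{eq:subdiv} with $|r_a(y)-t|\le C$ cover $\Pi$, so $|\Pi\cap K|\le C\#\cN(R)$ for some $R$ depending on $K$. Conversely, given $R'$, the subplaques with $a\in\cN(R')$ lie in a compact set $K'$, have lengths bounded below, and overlap with bounded multiplicity. So $\#\cN(R')\le C|\Pi\cap K'|$.

By \eqref{eq:loops}, each vertex $j$ has arbitrarily long loops $b_j$ with $\kappa_{b_j}=0$. Inserting $b_j$ into a path at a visit to $j$ does not change $\kappa_a$. By Lemma \ref{lem:uni}, it increases $r_a(y)$ by $r_{b_j}+O(1)$. Fix the loops so long that this increase is always at least $1$; it is then also bounded above.

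A path in $\cN(R)$ has at least $ct$ positions at which we can insert such a loop. Each insertion gives a path in $\cN(R')$, for a suitable $R'$, with a marked occurrence of some $b_j$. This correspondence is injective. Now suppose that a path in $\cN(R')$ has $q$ occurrences of the loops $b_j$. At least $cq$ of them are disjoint. Deleting these and applying \eqref{eq:speed}, we get $\|\gamma\|_\fC\le t-cq+C$. Therefore
\[
ct\,\#\cN(R)\le C\big(1+(t-\|\gamma\|_\fC)_+\big)\,\#\cN(R').\qedhere
\]
\end{proof}

Let $\mathcal V$ be the set of accumulation points of $\Theta(\geo_tx)/t$ as $t\to\infty$, or equivalently of $F(x,t)/t$. It is a connected subset of $\fC$. Suppose that $\Theta(\geo_tx)/t\to\nabla P(u)$ along a sequence of times. By Theorem \ref{thm:B} with $N=1$, along the corresponding values of $T$, suitable multiples of the measures $\int_0^T\delta_{\horo_sx}\,ds$ converge to $\mu_u$ on $C^\alpha_c(\tM)$. By positivity, they converge on $C_c(\tM)$. In particular, if $\mathcal V=\{\nabla P(u)\}$, then $x$ is generic for $\mu_u$.

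Conversely, let $x$ be generic for $\mu'$. Then $\mu'$ is proportional to $\mu_u$ whenever $\nabla P(u)\in\mathcal V$. The measures $\mu_u$ are pairwise non-proportional, so $\mathcal V$ contains at most one interior point of $\fC$. If it contains one, then by connectedness it contains nothing else, and we are done.

It remains to exclude the case $\mathcal V\subset\partial\fC$, in which $\|\Theta(\geo_tx)\|_\fC/t\to1$. Choose $f_0\ge0$ with $\mu'(f_0)>0$, and apply Lemma \ref{lem:boundary} to $K=\supp f_0$. Let $A_n$ be the arc from $x$ to the far end of the plaque of $\cP_n$ which follows one containing $x$. Its length tends to infinity. Up to a piece of bounded length, $A_n$ is tiled by plaques of the tilings $\cP_k$ with $k\le n$, boundedly many for each $k$, each within horocyclic distance $Ce^{hk}$ of $x$. Such a plaque has time $k+O(1)$ and label $\Theta(\geo_kx)+O(1)$. By Lemma \ref{lem:boundary}, for every $\eps>0$ there is $C_\eps$ such that
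\[
|A_n\cap K|\le\eps\,|A_n\cap K'|+C_\eps\qquad\text{for all }n.
\]
Genericity gives $|A_n\cap K'|\le C\int_{A_n}f_0\,ds$ for large $n$. Taking $\eps$ small, we deduce that $\int_0^\infty f_0\circ\horo_s(x)\,ds<\infty$. By genericity again, $\int_0^\infty\delta_{\horo_sx}\,ds$ is then a Radon measure proportional to $\mu'$. But this measure is not invariant, since it exceeds its image under $\horo_1$ by $\int_0^1\delta_{\horo_sx}\,ds$. This contradiction completes the proof. \qed

\appendix
\section{A local limit theorem on the deck group}\label{app}

\begin{proposition}
For $t\ge1$ we have $\|K_t-p_t\|_{\ell^\infty(\Gamma)}\le Ct^{-\beta}$.
\end{proposition}

\begin{proof}
\emph{Step I (Taylor's formula).} Join the identity to $\gamma$ by a horizontal path $c\colon[0,1]\to G$ of constant speed $|\gamma|$. Integrating three times along it, we get, for smooth $\phi$,
\begin{equation}\label{eq:taylor}
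\phi(g\gamma)=(T_\gamma\phi)(g)+O\Big(|\gamma|^3\int_0^1\max_{|I|=3}|X^I\phi(gc(s))|\,ds\Big).
\end{equation}
Here $T_\gamma=1+\sum\bar\gamma_iX_i+\sum S_{ij}(\gamma)X_iX_j$, with $S_{ij}(\gamma)=O(|\gamma|^2)$. The same integration, performed in $\cT$, shows that $T_\gamma=[\gamma]$ modulo $\fI^3$. Integrating only twice gives the analogous first order formula, with a remainder involving $|\gamma|^2$ and the second derivatives.

\emph{Step II (An approximate solution).} We regard $p_t$ as a function on $\Gamma$, so that $(p_tH)(g)=\sum H(\gamma)p_t(g\gamma^{-1})$. The anti-automorphism of $\cT$ which acts as $-1$ on $\fn$ sends $[\gamma]$ to $[\gamma^{-1}]$ and fixes $L$. By Lemma \ref{lem:generator}, $\sum H(\gamma)T_{\gamma^{-1}}=-L$ modulo $\fI^3$. Every element of $\fI^3$ is a finite combination of monomials $X^I$ with $|I|\ge3$. Since $\partial_tp_t=Lp_t$ and $\|H\|_{(5)}<\infty$, it follows from \eqref{eq:taylor} and \eqref{eq:gauss} that $\xi=\partial_tp_t+p_tH$ satisfies
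\begin{equation}\label{eq:defect}
\|\xi\|_{\ell^\infty}\le Ct^{-(D+3)/2},\qquad\|\xi\|_{\ell^1}\le Ct^{-3/2},\qquad\|\xi\|_{(2)}\le Ct^{-1/2}.
\end{equation}

Let $Z_t=\sum_{\gamma}p_t(\gamma)$. Comparing sums over $\Gamma$ with integrals over $G$, we obtain from \eqref{eq:gauss} that $Z_t=1+O(t^{-1/2})$ and $Z_t'=O(t^{-3/2})$. For large $t$, put $q_t=p_t/Z_t$ and $\epsilon_t=\partial_tq_t+q_tH$. Then $\|q_t-p_t\|_{\ell^\infty}\le Ct^{-\beta}$, and $\xi=\epsilon_t$ also satisfies \eqref{eq:defect}.

Since $q_t$ is a symmetric probability measure and $H^\sharp=0=\sum H(\gamma)\bar\gamma$, we have $\epsilon_t^\sharp=0=\sum\epsilon_t(\gamma)\bar\gamma$. By symmetry, $(\epsilon_sq_{t-s})(g)=\sum\epsilon_s(\gamma)q_{t-s}(g^{-1}\gamma)$. So the first order Taylor formula gives, for large $s\le t/2$,
\begin{equation}\label{eq:cross}
\|\epsilon_sq_{t-s}\|_{\ell^\infty}\le C\|\epsilon_s\|_{(2)}\,t^{-(D+2)/2}\le Cs^{-1/2}t^{-(D+2)/2}.
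\end{equation}

\emph{Step III (Duhamel's formula).} Fix a large $t_0$, and put $E_t=q_t-K_t$. Since $\partial_s(q_sK_{t-s})=\epsilon_sK_{t-s}$, for $t\ge2t_0$ we have
\[
E_t=E_{t_0}K_{t-t_0}+\int_{t/2}^t\epsilon_sK_{t-s}\,ds+\int_{t_0}^{t/2}\epsilon_sq_{t-s}\,ds-\int_{t_0}^{t/2}\epsilon_sE_{t-s}\,ds .
\]
We estimate the four terms in $\ell^\infty$. As $E_{t_0}^\sharp=0$, the first is at most $C(t_0)t^{-\beta}$ by Corollary \ref{cor:walk}. The second is at most $Ct^{-\beta}$ by \eqref{eq:defect}, because $K_{t-s}$ is a probability measure. So is the third, by \eqref{eq:cross}. The fourth is at most $Ct_0^{-1/2}\sup_{t/2\le s\le t}\|E_s\|_{\ell^\infty}$, with $C$ independent of $t_0$. Thus the finite quantity $Y(t)=\sup_{t_0\le s\le t}s^\beta\|E_s\|_{\ell^\infty}$ satisfies
\[
Y(t)\le C(t_0)+Ct_0^{-1/2}\,Y(t).
\]
If $t_0$ is large enough, it follows that $Y$ is bounded.
\end{proof}

\end{document}
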